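\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\unc}{\mathrm{unc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pu}{\widehat{\Pr}}

\title{Boundary Partitions of Groves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grove is a spanning forest in which each tree contains at least one of a given set of nodes. For a graph in a disc with its nodes on the boundary, Kenyon and Wilson expressed the law of the partition of the nodes through the response matrix. We extend their theorem to every compact surface, with any placement of nodes on its boundary. The law of the partition, together with the homotopy classes of all the connections, is determined by the response matrix of the universal cover. Each normalized probability is an integer combination of coefficients of an explicit generating function built from that matrix. No finite cover can replace the universal cover, even for four nodes on an annulus. As an application, these probabilities can be computed in polynomial time when the surface and the nodes are fixed.
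\end{abstract}

\section{Introduction}

\subsection{Groves on surfaces}

A \textbf{network} on a compact connected surface $\Sigma$ with nonempty boundary is a finite graph $\G$ embedded in $\Sigma$, with a conductance $c(e)>0$ on each edge. The surface need not be orientable. Vertices $1,\dots,n$ lying on $\partial\Sigma$, where $n\ge1$, are the \textbf{nodes}. The other vertices are \textbf{inner}, and we assume that each is joined to a node by a path. Any finite connected graph with any nonempty set of nodes can be presented in this way: embed it in a closed surface and remove a small disc beside each node.

A \textbf{grove} is a spanning forest with a node in every tree. Its weight is the product of its conductances, and we pick a grove with probability proportional to weight. The trees partition the nodes. The \textbf{type} of the grove records this partition and, for each connected pair of nodes, the homotopy class in $\Sigma$ of the path between them. For a type or a partition $\sigma$, let $Z(\sigma)$ be the total weight of the corresponding groves. Write $\unc$ for the partition into singletons, and put
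\[
\pu(\sigma)=\Pr(\sigma)/\Pr(\unc)=Z(\sigma)/Z(\unc).
\]

When $\Sigma$ is a disc, Kenyon and Wilson \cite[Theorems 1.1 and 1.2]{KW11} proved that $\pu(\sigma)$ is an integer polynomial in the entries $L_{i,j}$ of the response matrix. In \cite{KW15} they turned to other surfaces and twisted the response matrix by a flat $\C^*$ or $\SL(\C)$ connection. They obtained formulas for an annulus with a single node on one of its boundary circles (see also \cite{PW}) and for some further special cases. Other known results on surfaces describe the cycles of a cycle-rooted forest \cite{Ken}, the winding of parallel crossings of an annulus \cite{Fom,BLLP}, and subgraphs weighted by their homology \cite{LLY,PSS}. To our knowledge, none of them gives arbitrary partitions on a general surface.

We use the boundary measurement that Lam and Pylyavskyy \cite{LP} introduced for the cylinder. Lift $\G$ to a network $\tilde\G$ on the universal cover of $\Sigma$. For distinct nodes $x,y$ of $\tilde\G$, let $L(x,y)$ be the current into $y$ when $x$ is at one volt, all other nodes are grounded, and the potential is bounded. Set $L(x,x)=-\sum_{y\ne x}L(x,y)$. This is the \textbf{universal response matrix}. For $x\neq y$ the entry depends only on the homotopy class $\gamma$ in $\Sigma$ of the projection of a path from $x$ to $y$, so we also write it $L_\gamma$. We prove

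\begin{theorem}\label{main}
If two networks on the same surface with the same nodes have the same universal response matrix, then their random groves have the same distribution of types, and in particular the same distribution of partitions.
\end{theorem}

This is a corollary of Theorem~\ref{explicit}, which gives formulas. We illustrate them on the annulus. Let $L_{i,j}(z)=\sum_k L(i,j_k)z^k$, where $j_k$ is the lift of $j$ after $k$ turns. This is a rational function of $z$. Let $d(z)$ be the least common denominator of the minors of $L(z)$, normalized so that $d(z)=d(1/z)$ and $d(1)=1$. With one node on each boundary circle,
\[
\sum_k \pu(\text{$1$ is joined to $2$ with winding $k$})\,z^k=d(z)L_{1,2}(z).
\]
For instance, join both nodes by unit edges to one inner vertex, which carries a loop of conductance $u$ around the annulus. Then $L_{1,2}(z)=1/(2+u(2-z-1/z))$, so current flows in every homotopy class. The factor $d(z)$ cancels the denominator and leaves the correct answer $1/2$.

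Next put nodes $1,2$ on one circle and $3,4$ on the other, numbered in the same direction from the cut used to count turns. With $J(z)=L_{1,3}(z)L_{2,4}(z)-L_{1,4}(z)L_{2,3}(z)$ we have
\begin{equation}\label{four}
\pu(13|24)-\pu(14|23)=J(1),\qquad
\pu(13|24)+\pu(14|23)=d(-1)J(-1).
\end{equation}
With $d$ read as a normalized Laplacian determinant, these examples also follow from the determinant identities of \cite{Fom,KW15}. What Theorem~\ref{main} requires is to recover such determinants from the boundary, and to handle all types on all surfaces.

\subsection{The projection matrix and explicit formulas}

Fix $b=1-\chi(\Sigma)$ disjoint cooriented arcs, avoiding the nodes, that cut $\Sigma$ into a disc $\Omega$. Each arc gives two \textbf{sides} of $\Omega$. We always draw $\G$ transverse to the arcs, with no vertex on them. The crossings of a path spell an element of the free group $\pi=\pi_1(\Sigma)$.

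An \textbf{odd vector} is a pair $x=(x^1,x^2)$ of linear forms in anticommuting variables. Put $\delta(x)=x^1x^2$. Give node $i$ a vector $\psi_i$ of independent anticommuting variables. Give the $k$th arc an \emph{affine} map
\[
h_k(x)=g_kx+\xi_k,
\]
where $g_k\in\SL(\C)$ and $\xi_k$ is a further such vector. Composing the maps $h_k^{\pm1}$ along a path $\gamma$ gives its holonomy $h_\gamma$, with linear part $g_\gamma$. If $\gamma$ runs from node $i$ to node $j$, let $\delta_\gamma=\delta(\psi_j-h_\gamma\psi_i)$, which is unchanged by reversing $\gamma$. Define
\begin{equation}\label{Q}
Q=\sum_\gamma L_\gamma\,\delta_\gamma,
\end{equation}
summed over nontrivial homotopy classes of paths between nodes, up to reversal.

Call $\eta\in\pi$ \textbf{indivisible} if it is neither trivial nor a proper power. For such $\eta$ and nodes $x,y$ of $\tilde\G$, put
\[
L^\eta_{x,y}(z)=\sum_{k\in\Z}L(x,\eta^ky)\,z^k\qquad(|z|=1).
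\]
We shall see that these are rational functions. We shall also see that the finite minors of $L^\eta(z)$ have a least common denominator $d_\eta\in\C[z,z^{-1}]$, which can be normalized by $d_\eta(z)=d_\eta(1/z)$ and $d_\eta(1)=1$. The \textbf{loop factor} is
\begin{equation}\label{loopfactor}
\D=\prod_\eta d_\eta(\lambda_\eta),
\end{equation}
where $\eta$ runs over indivisible elements up to conjugation and inversion, and $\lambda_\eta$ is an eigenvalue of $g_\eta$. Both \eqref{Q} and \eqref{loopfactor} converge when all $g_k\in\SU$. They involve nothing but the universal response matrix.

To extract coefficients we use the following coordinates. Give each arc a variable $t$, and give each side a commuting variable $q$ and an anticommuting variable $\alpha$. Suppose that a path crossing the $k$th arc positively leaves $\Omega$ by the side with variables $q,\alpha$ and returns by the side with $q',\alpha'$. With $t=t_k$, set
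\begin{equation}\label{coords}
g_k=\begin{pmatrix}-tq'&-t^{-1}-tqq'\\ t&tq\end{pmatrix},\qquad
\xi_k=(-\alpha'-tq'\alpha,\ t\alpha).
\end{equation}
Write $[\kappa]F$ for the coefficient in $F$ of a monomial $\kappa$ in the $t^{\pm1},q,\alpha,\psi$. In Sections~\ref{types} and~\ref{loops} we prove

\begin{theorem}\label{explicit}
For every network, $\D e^Q$ agrees on $\SU^b$ with a polynomial in the entries of the $g_k$, $\xi_k$ and $\psi_i$. There are integers $P_{\sigma,\kappa}$, depending only on $\Sigma$, its nodes and the arcs, such that for every network and every type $\sigma$,
\[
\frac{\Pr(\sigma)}{\Pr(\unc)}=\sum_\kappa P_{\sigma,\kappa}\,[\kappa]\Bigl(\D\,\frac{Q^r}{r!}\Bigr),
\qquad r=n-\#\text{\rm parts of }\sigma .
\]
For each network only finitely many terms are nonzero.
\end{theorem}

Since $\delta_\gamma^2=0$, the factor $Q^r/r!$ is the sum of $\prod L_\gamma\delta_\gamma$ over sets of $r$ classes, so it is homogeneous of degree $r$ in the $L_\gamma$. The \textbf{projection matrix} $P$ comes from inverting the explicit unitriangular matrix of Theorem~\ref{triangular}.

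On the disc $\D=1$, and Theorem~\ref{explicit} reduces to the integer polynomials of \cite{KW11}. For example, with four nodes the coefficient of $\psi_1^1\psi_2^1\psi_3^2\psi_4^2$ gives $\pu(14|23)=L_{1,4}L_{2,3}-L_{1,3}L_{2,4}$.

The use of anticommuting variables for forests follows \cite{CSS}, and bases indexed by noncrossing partitions appear in \cite{KR}. Linear holonomy is the device of \cite{Ken,KW15}, and pure translations correspond to the prescribed periods of \cite{LLY,PSS}. Here it is essential to combine the two.

\subsection{Consequences and limits}

On the annulus, the twisted response matrix of \cite{KW15} is enough for every placement of nodes.

\begin{corollary}\label{annulus}
If $\Sigma$ is an annulus or a M\"obius band, then for each type $\sigma$, $\pu(\sigma)$ is a linear function, independent of the network, of the Laurent polynomials $d(z)\det L_{R,C}(z)$. Here $R$ and $C$ range over sets of nodes of equal size.
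\end{corollary}

On general surfaces no such linear formula exists, even with $\SL(\C)$ connections and even for partitions (Proposition~\ref{linear}).

One might hope, as on the disc, for a formula in the entries of a finite response matrix. The next theorem rules this out for covers of $\Sigma$.

\begin{theorem}\label{finite}
For every $\nu\ge1$ there are two networks on the annulus, with two nodes on each boundary circle, whose $\nu$-fold cyclic covers have the same response matrix but whose grove partitions have different distributions.
\end{theorem}

Even so, the formulas can be evaluated efficiently.

\begin{corollary}\label{algorithm}
Fix $\Sigma$ and its nodes. Given a network with rational conductances, drawn in $\Omega$, all nonzero probabilities of types and of partitions can be computed in polynomial time.
\end{corollary}

This covers planar graphs with a bounded number of nodes in arbitrary positions. It is a counting analogue of Schrijver's method for finding disjoint paths \cite{Sch}. These three statements are proved in Section~\ref{further}. We do not address the double-dimer results of \cite{KW11}.

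\section{Grove types}\label{types}

\subsection{Reduced diagrams}

Let $\int dx$ extract the coefficient of $\delta(x)$. The function $\delta$ and its polarization $\langle x,y\rangle=x^1y^2+y^1x^2$ are $\SL$-invariant. The integral is invariant under affine substitutions with linear part in $\SL$. For polynomial $F$ we have
\begin{equation}\label{delta}
\delta(x-y)F(x)=\delta(x-y)F(y),\qquad \int dx\,\delta(x-y)F(x)=F(y),
\end{equation}
where in the second identity $y$ does not involve $x$.

Let $H$ be a finite graph containing the nodes, whose directed edges are labelled by elements of $\pi$, with reversed edges having inverse labels. Spanning subgraphs of $\G$ are examples. Define
\[
f_H=\int\prod_{v\text{ inner}}dx_v\prod_{e:\,u\to v}\delta(x_v-h_ex_u),\qquad x_i=\psi_i\text{ at the nodes},
\]
taking one direction of each edge. This is homogeneous in the anticommuting variables, of degree $2(\#\text{edges}-\#\text{inner vertices})$. By \eqref{delta}, $f_H$ is unchanged by the following \textbf{moves} and their inverses:
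\begin{itemize}
\item subdivide an edge, factoring its label;
\item contract a non-loop edge that has label $1$ and an inner endpoint;
\item delete an inner leaf together with its edge;
\item identify two edges that have the same initial vertex, the same label, and distinct inner terminal vertices.
\end{itemize}
The last move is a fold in the sense of Stallings \cite{Sta}. Each move is a homotopy equivalence that fixes the nodes and preserves the labels of paths between them.

Call $H$ \textbf{null} if it has an isolated inner vertex or a cycle with label $1$. Then $f_H=0$. In the case of a cycle, substituting around it by \eqref{delta} turns its last factor into $\delta(0)$.

The same substitution, made outward from a node $i$, shows that a tree containing $i$ contributes the factor
\begin{equation}\label{tree}
\prod_{j}\delta(\psi_j-h_{\gamma_j}\psi_i).
\end{equation}
Here $j$ runs over the other nodes of the tree, and $\gamma_j$ is the path from $i$ to $j$. So for a grove $A$, the polynomial $f_A$ depends only on the type of $A$.

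Now mark $m_k\ge0$ points on the $k$th arc. Each marked point gives two \textbf{legs} on $\partial\Omega$, one on each side of its arc. A \textbf{diagram} consists of the numbers $m_k$ and a noncrossing partition of the legs and nodes into blocks. We regard it as a labelled graph with one inner vertex for each block. That vertex is joined to each node of the block by an edge with label $1$. Each marked point gives an edge, labelled by its arc, between the blocks of its two legs. A diagram is \textbf{reduced} if no block is a single leg, and no block contains two legs that are neighbours on one side.

\begin{lemma}\label{reduce}
The moves take each spanning subgraph $A$ of $\G$ either to a null graph or to a reduced diagram. In the second case the number of marked points is at most the number of crossings of $\G$ with the arcs.
\end{lemma}

\begin{proof}
Transfer the edges at each node to a new inner vertex, and join that vertex to the node. Subdivide so that each crossing lies on an edge of its own with inner endpoints. The edges that cross no arc form a plane graph in $\Omega$. If it has a cycle, the graph is null. Otherwise contract those of its edges that join inner vertices. The result has an isolated inner vertex or is a diagram, since disjoint connected sets in a disc induce a noncrossing partition of their boundary points.

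If a block is a single leg, delete this leaf and its marked point. The opposite leg leaves its block, and if that block becomes empty the graph is null.

If a block contains two neighbouring legs on one side, the two opposite legs are neighbours too. If these lie in one block, we have a cycle with label $1$. Otherwise fold the two edges. This removes a marked point and merges two blocks that contain neighbouring elements, so the partition remains noncrossing.

Each step removes a marked point, so the process ends.
\end{proof}

\subsection{Integrality of the coefficients}

The next theorem shows that the polynomials $f_S$ of reduced diagrams $S$ are linearly independent, and that they can be separated using integer operations only.

\begin{theorem}\label{triangular}
There are signed monomials $\kappa_S$, indexed by reduced diagrams, and a strict partial order $\prec$ in which each diagram has finitely many predecessors, such that the integers
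\[
T_{S',S}=[\kappa_{S'}]f_S
\]
satisfy $T_{S,S}=1$, and $T_{S',S}=0$ unless $S'=S$ or $S'\prec S$.
\end{theorem}

\begin{proof}
The coefficients of $f_S$ in the coordinates \eqref{coords} are clearly integers. Put $\ell(x)=x^1+qx^2+\alpha$ and $\ell'(y)=y^1+q'y^2+\alpha'$. Adding $q'$ times the second component of $y-h_kx$ to the first gives
\begin{equation}\label{top}
\begin{aligned}
\delta(y-h_kx)&=\bigl(\ell'(y)+t^{-1}x^2\bigr)\bigl(y^2-t\,\ell(x)\bigr)\\
&=t\,\ell(x)\ell'(y)+(\text{lower powers of }t).
\end{aligned}
\end{equation}
So the leading term of an edge splits into one factor for each of its two legs.

Go once around $\partial\Omega$, starting away from the sides and nodes. Number \textbf{slots} $1,2,\dots$ as you go, giving one slot to each side and two consecutive slots to each node. Slot $j$ carries a form $\ell_j(x)=u_jx^1+v_jx^2+\theta_j$, and its variables carry weights, as follows.
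\[
\begin{array}{l|c|l}
\text{slot }j&(u_j,v_j,\theta_j)&\text{weights}\\ \hline
\text{a side}&(1,\ q_j,\ \alpha_j)&\wt\alpha_j=-j,\quad \wt q_j=-2j\\
\text{first slot of node }i&(0,\ 1,\ -\psi_i^2)&\wt\psi_i^2=j\\
\text{second slot of node }i&(1,\ 0,\ -\psi_i^1)&\wt\psi_i^1=-j
\end{array}
\]
Constants and the $t_k$ have weight zero, and weights add under multiplication. The table is arranged so that
\begin{equation}\label{weights}
\wt v_j=\wt\theta_j-j\ \text{ if }v_j\ne0,\qquad \wt u_j=\wt\theta_j+j\ \text{ if }u_j\ne0.
\end{equation}

Call an element of a block with at least two elements \emph{opening}, \emph{closing} or \emph{middle} according as it comes first, last or neither. In a reduced diagram each leg has exactly one of these labels. Suppose that an opening or middle leg is followed immediately, on the same side, by a middle or closing leg. Their blocks would then cross or coincide, and both are forbidden. Hence the legs on each side read
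\begin{equation}\label{pattern}
\text{some closing legs,\quad at most one middle leg,\quad some opening legs.}
\end{equation}
In particular a block has at most one leg on each side. We may therefore view a block $B$ as a set of at least two slots.

The factor $\delta(x-\psi_i)$ is, up to sign, the product of the two forms of node $i$. By \eqref{top}, $f_S$ has degree at most $m_k$ in $t_k$, and the coefficient of $\prod t_k^{m_k}$ is $\pm\prod_B\Phi_B$, where
\[
\Phi_B=\int dx\prod_{j\in B}\ell_j(x)
=\sum_{\substack{j,j'\in B\\ j\ne j'}}\pm\, v_ju_{j'}\prod_{l\in B\setminus\{j,j'\}}\theta_l .
\]
By \eqref{weights}, a nonzero term has weight $\sum_{l\in B}\wt\theta_l+j'-j$. The term with $j=\min B$ and $j'=\max B$ is nonzero, because a block cannot begin with the second slot of a node or end with the first. It is the unique heaviest term.

Let $\kappa_S$ be $\pm\prod t_k^{m_k}$ times the product of these heaviest terms. By \eqref{pattern} no $\alpha_j$ is repeated, so $\kappa_S\ne0$. Every other monomial of $f_S$ with the same powers of the $t_k$ is strictly lighter. Choose the sign so that $[\kappa_S]f_S=1$.

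The monomial $\kappa_S$ determines $S$. The exponents of the $t_k$ give the number of legs on each side. The exponents of $q_j$ and $\alpha_j$ count the opening and middle legs on side $j$, so \eqref{pattern} gives the label of every leg. Node $i$ contributes $1$, $\psi_i^1$, $\psi_i^2$ or $\psi_i^1\psi_i^2$ according as it is a singleton, opening, closing or middle. Finally, the labels determine a noncrossing partition, since each middle or closing element belongs to the most recently opened block that is not yet closed.

Declare $S'\prec S$ if $S'$ has fewer marked points than $S$, or if it has equally many and $\wt\kappa_{S'}<\wt\kappa_S$. This order has the required properties.
\end{proof}

For a reduced diagram $S$, let $Z(S)$ be the total weight of the spanning subgraphs $A$ with $f_A=f_S$. Write $c(A)$ for the product of the conductances in $A$. Lemma~\ref{reduce} and Theorem~\ref{triangular} give
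\begin{equation}\label{W}
W:=\sum_{A}c(A)f_A=\sum_SZ(S)f_S,\qquad
Z(S)=\sum_{S'}(T^{-1})_{S,S'}\,[\kappa_{S'}]W.
\end{equation}
The inverse $T^{-1}$ exists and has integer entries because $T$ is unitriangular and each diagram has finitely many predecessors. The last sum is finite because $W$ has finitely many monomials. Moreover $T$, and hence $T^{-1}$, only links diagrams whose polynomials have the same degree in the anticommuting variables.

\begin{lemma}\label{typelemma}
For each type $\sigma$ there is a reduced diagram $S_\sigma$ such that, in any network, a spanning subgraph $A$ has $f_A=f_{S_\sigma}$ exactly when it is a grove of type $\sigma$. Thus $Z(\sigma)=Z(S_\sigma)$.
\end{lemma}

\begin{proof}
The moves and their inverses preserve the property of being a forest with a node in each tree, and they preserve the type. A null graph is not such a forest. So a grove of type $\sigma$ reduces to a diagram which is itself a grove of type $\sigma$. By \eqref{tree} and linear independence, this diagram $S_\sigma$ depends only on $\sigma$.

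Conversely, suppose $f_A=f_{S_\sigma}$. Then $f_A\ne0$, so $A$ reduces to a diagram, which must be $S_\sigma$ by linear independence. Hence $A$ is a grove of type $\sigma$.
\end{proof}

\subsection{The generating function}

We now evaluate $W$. Let $c(u)$ be the total conductance of the directed edges leaving $u$. The random walk leaves $u$ along $e$ with probability $c(e)/c(u)$. For a walk $\omega$, write $p(\omega)$ for the product of its step probabilities and $|\omega|$ for its length.

An \textbf{excursion} is a walk of positive length from a node $i$ to a node, all of whose intermediate vertices are inner. Give it the weight $c(i)p(\omega)$, which is unchanged by reversal. Bounded potentials are hitting probabilities, so $L_\gamma$ is the total weight of the excursions in the class $\gamma$.

For $\eta\in\pi$ let
\[
\mu(\eta)=\sum_\omega p(\omega)/|\omega|,
\]
summed over the closed walks of positive length on inner vertices, with a specified starting point, that are freely homotopic to $\eta$. This is the usual loop measure \cite{LeJ}. Its total mass is finite, and $\mu(\eta)=\mu(\eta^{-1})$.

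\begin{proposition}\label{gauss}
When all $g_k\in\SU$,
\[
\frac{W}{Z(\unc)}=e^Q\prod_\eta\exp\Bigl(\sum_{k\ne0}\mu(\eta^k)(1-\lambda_\eta^k)\Bigr),
\]
where $\eta$ ranges as in \eqref{loopfactor}.
\end{proposition}

\begin{proof}
Since $\delta(x)^2=0$, we have
\[
W=\int\prod_{v\text{ inner}}dx_v\;e^{\E(x)},\qquad \E(x)=\sum_{e:\,u\to v}c(e)\,\delta(x_v-h_ex_u),
\]
with one direction of each edge in the sum. Run the random walk $\omega$ from an inner vertex $v$ until it hits a node $j$, and let $\bar x_v$ be the expectation of $h_\omega^{-1}\psi_j$. At the nodes put $\bar x_i=\psi_i$. The $g_k$ are unitary and $|\omega|$ has exponential tails, so this expectation and all sums below converge absolutely.

For a directed edge $e:u\to v$ put $\nabla_e=h_e^{-1}\bar x_v-\bar x_u$. The reversed edge has the value $-g_e\nabla_e$. Conditioning on the first step gives
\begin{equation}\label{harmonic}
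\sum_{e\text{ leaving }u}c(e)\nabla_e=0\qquad\text{for inner }u.
\end{equation}
Substitute $x=\bar x+y$, with $y=0$ at the nodes. The part of $\E$ that is linear in $y$ is $-\sum_u\sum_{e\text{ leaving }u}c(e)\langle\nabla_e,y_u\rangle$, which vanishes. Thus
\[
W=D\,e^{\E(\bar x)},\qquad D=\int\prod_v dy_v\,\exp\sum_{e:\,u\to v}c(e)\,\delta(y_v-g_ey_u).
\]

We claim that $\E(\bar x)=Q$. For an excursion $\omega=e_1\cdots e_m$ from $i$ to $j$, telescoping gives
\[
h_\omega^{-1}\psi_j-\psi_i=\sum_{s=1}^m g_{e_1\cdots e_{s-1}}^{-1}\nabla_{e_s}.
\]
Apply $\delta$ and sum over excursions with their weights. The left side gives $2Q$. On the right, consider a cross term between steps $s<s'$. If we fix $e_1,\dots,e_{s'-1}$ and sum over the rest of the excursion, it vanishes by \eqref{harmonic}.

The diagonal terms are the $\delta(\nabla_{e_s})$. The total weight of all passages through a directed edge $e$ is $c(e)$. Indeed, the part of the excursion after $e$ and the reversed part before $e$ are random walks stopped at the nodes, each of total probability one. So the right side gives $2\E(\bar x)$, proving the claim.

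The integral $D$ is a Pfaffian. Its square is $\det\Delta_g$, where $\Delta_g$ is the Laplacian on $\C^2$-valued functions on the inner vertices, twisted by $g$, with zero boundary values. When all $g_k=1$, $D$ is the scalar Dirichlet determinant, which is $Z(\unc)$ by the matrix-tree theorem. Expanding $\log\det\Delta_g$ in closed walks, and using that $\SU^b$ is connected to fix the square root, we get
\[
\frac{D}{Z(\unc)}=\exp\sum_{\omega\text{ closed}}\frac{p(\omega)}{|\omega|}\Bigl(1-\tfrac12\Tr g_\omega\Bigr).
\]
Contractible walks contribute nothing. Every other conjugacy class of the free group $\pi$ is that of $\eta^k$ for exactly one of our representatives $\eta$ and one $k\ne0$. Since $\Tr g_{\eta^k}=\lambda_\eta^k+\lambda_\eta^{-k}$ and $\mu(\eta^k)=\mu(\eta^{-k})$, the formula follows.
\end{proof}

\section{The loop factor}\label{loops}

Proposition~\ref{gauss} still involves closed walks that never touch a node. In this section we recover their contribution from the boundary.

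\begin{theorem}\label{denominator}
For indivisible $\eta$, the function $\exp\sum_{k\ne0}\mu(\eta^k)(1-z^k)$ on $|z|=1$ is a Laurent polynomial. The entries of $L^\eta(z)$ are rational, and this Laurent polynomial is the least common denominator $d_\eta$ of the finite minors of $L^\eta(z)$.
\end{theorem}

Fix $\eta$. The universal cover of $\Sigma$ consists of copies of $\Omega$ glued in the pattern of a tree, and $\eta$ translates this tree along an axis. Choose a lifted arc $a$ crossed by the axis. The arcs $\eta^ja$ cut the cover into a sequence of regions, which $\eta$ shifts by one. Let $F$ be the set of vertices of $\tilde\G$ in one region, and call the sets $\eta^jF$ \textbf{levels}. A level may be infinite, but each arc $\eta^ja$ is crossed by the same finite number $w$ of edges.

\subsection{Harmonic functions that vanish at the nodes}

The next lemma is where the embedding is used in this section. Its last step adapts the $K_{3,3}$ argument that van der Holst \cite{vdH} used for the Colin de Verdi\`ere invariant.

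\begin{lemma}\label{unique}
Let $z\in\C^*$. Let $\varphi$ be a complex function on the vertices of $\tilde\G$ that is square summable on $F$ and satisfies $\varphi(\eta x)=z\varphi(x)$. If $\varphi$ vanishes at all nodes and is harmonic at all vertices, nodes included, then $\varphi=0$.
\end{lemma}

\begin{proof}
Suppose not. Every vertex is joined to a node. So there is a path $Y$ on which $\varphi=0$, running from a node to a vertex $v$ that has a neighbour $v'$ with $\varphi(v')\ne0$. The path may have length zero.

Multiply $\varphi$ by a constant so that $\rho=\operatorname{Re}\varphi$ is nonzero at every $\eta^jv'$; this excludes only countably many phases. The function $\rho$ is harmonic and vanishes on every $\eta^jY$. Hence each $\eta^jv$ has a neighbour where $\rho>0$ and a neighbour where $\rho<0$.

A \emph{sign domain} is a component of the subgraph induced by $\{\rho>0\}$ or by $\{\rho<0\}$. We claim that there are finitely many. Suppose that a domain meets only finitely many levels. Then $|\rho|$ attains a maximum on it, by square summability. Harmonicity forces $\rho$ to be a nonzero constant on the whole component of $\tilde\G$ containing the domain. This is impossible, since that component contains a node.

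So each domain contains an edge crossing $\eta^ja$, either for all large $j$ or for all large $-j$. Distinct domains are disjoint, so there are at most $2w$ of them.

Choose infinitely many pairwise disjoint translates of $Y$. By the pigeonhole principle, three of them, $Y_1,Y_2,Y_3$, are adjacent to the same positive domain and to the same negative domain. In these domains choose finite connected subgraphs $U_+$ and $U_-$, each adjacent to all three paths.

This finite configuration lies in a connected union of finitely many copies of $\Omega$. Such a union is a disc with its nodes on the boundary. Add a vertex $o$ outside the disc, joined to the initial node of each $Y_i$. The resulting graph is planar, yet $U_+,U_-,o$ and $Y_1,Y_2,Y_3$ form a $K_{3,3}$ minor. This is a contradiction.
\end{proof}

\subsection{The common denominator}

\begin{proof}[Proof of Theorem~\ref{denominator}]
The Laplacian of $\tilde\G$, acting on functions with $\varphi(\eta x)=z\varphi(x)$, defines a bounded operator $M(z)$ on $\ell^2(F)$. Its transpose is $M(1/z)$. The difference $M(z)-M(1)$ has finitely many nonzero entries, and they are Laurent polynomials. Split $F$ into nodes $N$ and inner vertices $I$, and let $\Delta(z)=M_{II}(z)$.

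For $|z|=1$, dividing row $u$ of $\Delta(z)$ by $c(u)$ gives $1-\Pi_z$, where $\Pi_z$ is self-adjoint for the weights $c(u)$. The absolute row sums of $\Pi_z^m$ are bounded by the probabilities that the walk on the finite graph $\G$ avoids the nodes for $m$ steps. These tend to zero, so $\|\Pi_z\|<1$ by Schur's test.

Expanding $\Delta(z)^{-1}$ in walks now shows that, for rows and columns in $N$,
\begin{equation}\label{schur}
L^\eta(z)=-M_{NN}(z)+M_{NI}(z)\Delta(z)^{-1}M_{IN}(z).
\end{equation}
Since $\Delta(z)$ is a finite-rank perturbation of $\Delta(1)$, the entries are rational in $z$. Every other row or column of $L^\eta$ is a power of $z$ times one indexed by $N$. So it suffices to consider minors indexed by $N$.

Define
\[
d(z)=\det\bigl(\Delta(1)^{-1}\Delta(z)\bigr).
\]
This is the determinant of the identity plus an operator of finite rank, and it is a Laurent polynomial. For $|z|=1$,
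\[
\log d(z)=-\sum_{m\ge1}\frac1m\Tr(\Pi_z^m-\Pi_1^m)=\sum_{k\ne0}\mu(\eta^k)(1-z^k).
\]
To see the second equality, take a closed walk in $\G$ freely homotopic to $\eta^k$. Its lifts that run from some $x$ to $\eta^kx$ form one orbit of the centralizer of $\eta^k$. That centralizer is $\langle\eta\rangle$, so exactly one such lift starts in $F$. In particular $d(1)=1$ and $d(z)=d(1/z)$.

Let $R,C\subset N$ be finite sets of equal size, and consider
\[
B(z)=\begin{pmatrix}M_{RC}(z)&M_{RI}(z)\\ M_{IC}(z)&\Delta(z)\end{pmatrix}.
\]
Ordering $R$ and $C$ makes this a finite-rank perturbation of $1\oplus\Delta(1)$. Its determinant relative to that operator is a Laurent polynomial. By \eqref{schur} and the Schur complement formula, this Laurent polynomial equals
\begin{equation}\label{border}
d(z)\det\bigl(-L^\eta_{R,C}(z)\bigr).
\end{equation}
So $d$ is a common denominator of the minors. To prove that it is the least one, we find for each zero $z_0\in\C^*$ of $d$ a choice of $R,C$ for which \eqref{border} does not vanish at $z_0$.

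Let $V=\ker\Delta(z_0)$ and $V'=\ker\Delta(1/z_0)$. These have the same finite dimension, because $\Delta(z_0)$ is Fredholm of index zero and $\Delta(1/z_0)$ is its transpose. Lemma~\ref{unique} says that $M_{NI}(z_0)$ is injective on $V$, and that $M_{NI}(1/z_0)$ is injective on $V'$. We can therefore choose $R$ and $C$ so that
\[
M_{RI}(z_0):V\to\C^R\qquad\text{and}\qquad M_{CI}(1/z_0):V'\to\C^C
\]
are isomorphisms.

Suppose $B(z_0)(\beta,\varphi)=0$. Pair the second block row bilinearly with $\varphi'\in V'$. This gives $(M_{CI}(1/z_0)\varphi')\cdot\beta=0$ for all such $\varphi'$, so $\beta=0$. Then $\varphi\in V$ and $M_{RI}(z_0)\varphi=0$, so $\varphi=0$. Thus $B(z_0)$ is injective, and hence invertible, since it has index zero. So \eqref{border} is nonzero at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{explicit} and~\ref{main}]
Proposition~\ref{gauss} and Theorem~\ref{denominator} give
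\begin{equation}\label{master}
\D\,e^Q=\frac{W}{Z(\unc)}=\sum_S\frac{Z(S)}{Z(\unc)}\,f_S
\end{equation}
on $\SU^b$. The right side is a polynomial. It is determined by these values because $\SU$ is Zariski dense in $\SL(\C)$.

Set $P_{\sigma,\kappa_S}=(T^{-1})_{S_\sigma,S}$, and let all other entries of $P$ be zero. The polynomial $f_{S_\sigma}$ has degree $2r$ in the anticommuting variables, and the part of $\D e^Q$ of that degree is $\D Q^r/r!$. So \eqref{W} and Lemma~\ref{typelemma} give Theorem~\ref{explicit}.

The left side of \eqref{master} depends only on the universal response matrix. The same is therefore true of every $\pu(\sigma)$. Dividing by their sum over all types gives Theorem~\ref{main}.
\end{proof}

\section{Annuli, finite covers, and computation}\label{further}

\subsection{Connections without translations}

\begin{proof}[Proof of Corollary~\ref{annulus}]
Here $b=1$. For an affine map $k$ with linear part in $\SL$, the polynomial $f_H$ is unchanged when $h_1$ is replaced by $kh_1k^{-1}$ and each $\psi_i$ by $k\psi_i$. If $\Tr g_1\ne\pm2$, some such $k$ makes $g_1=\operatorname{diag}(z,1/z)$ and $\xi_1=0$. Any linear relation among the $f_S$ under this specialization would therefore hold in general. So the specialized $f_S$ remain linearly independent.

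A path from $i$ to $j$ with $m$ turns now has
\[
\delta_\gamma=\delta(\psi_i)+\delta(\psi_j)-z^m\psi_i^1\psi_j^2-z^{-m}\psi_j^1\psi_i^2 .
\]
Hence \eqref{master} becomes
\begin{equation}\label{annular}
\sum_S\frac{Z(S)}{Z(\unc)}f_S=d(z)\exp\Bigl(-\sum_{i,j}L_{i,j}(z)\,\psi_i^1\psi_j^2\Bigr).
\end{equation}
The coefficients of the monomials in $\psi$ on the right are the Laurent polynomials $\pm d(z)\det L_{R,C}(z)$. By independence, they determine each $Z(S)/Z(\unc)$ linearly.
\end{proof}

We next derive \eqref{four}, by taking the coefficient of $\psi_1^1\psi_2^1\psi_3^2\psi_4^2$ in \eqref{annular}. A component of a subgraph with $m$ nodes and $m'$ independent cycles contributes a factor of degree $2(m-1+m')$ in the variables of its own nodes. So a contributing subgraph has two trees, each joining one of $1,2$ to one of $3,4$. It has no other component, since there is no room for a noncontractible cycle.

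These groves are classified by the total winding $s$ of their two paths. The partition is $13|24$ for even $s$ and $14|23$ for odd $s$. If $Z_s$ is their total weight, we obtain
\[
d(z)J(z)=\sum_s(-z)^sZ_s/Z(\unc).
\]
Setting $z=\pm1$ gives \eqref{four}.

On a general surface, the coefficients of $W|_{\xi=0}$ are the products of the twisted Dirichlet Pfaffian $D$ with the Pfaffian minors of the $\SL(\C)$ response matrix. Linear formulas in these quantities cannot give all partitions.

\begin{proposition}\label{linear}
There are a surface with nodes and a partition $\sigma$ for which no linear functional takes $W|_{\xi=0}$ to $Z(\sigma)$ for all networks.
\end{proposition}

\begin{proof}
Thicken the complete bipartite graph on $n=4s$ nodes and $s$ inner vertices to a surface, and push the nodes to its boundary. For each partition of the nodes into $s$ parts of size four, choose one grove $A$ that realizes it by stars.

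Set $\xi=0$, and let $y_i$ be $\psi_i$ transported to the centre of its star. Since $\langle x,y\rangle\langle x,y'\rangle=-\delta(x)\langle y,y'\rangle$, a star contributes
\[
\int dx\prod_i\delta(x-y_i)=\sum_i\prod_{l\ne i}\delta(\psi_l)-\sum_{i<j}\langle y_i,y_j\rangle\prod_{l\ne i,j}\delta(\psi_l),
\]
where the indices run over its four nodes. A term in the product over all stars is determined by choosing a node or a pair of nodes for each centre. So the $f_A$ span a space of dimension at most $n^{2s}$.

The number of chosen groves is $(4s)!/(24^s s!)$, which exceeds $(4s)^{2s}$ for large $s$. Hence the $f_A$ satisfy a nontrivial linear relation. Let $\sigma$ be the partition of a grove that occurs in it.

Suppose that the functional existed. Apply it to the network $A$ with all conductances equal to $c$, and compare coefficients of $c^n$. It must take the value $1$ on $f_A$ when $A$ has partition $\sigma$, and $0$ on the other $f_A$. This contradicts the relation.
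\end{proof}

\subsection{Finite covers}

\begin{proof}[Proof of Theorem~\ref{finite}]
We may assume that $\nu$ is even, because the response matrix of a cover determines that of any cover beneath it. The response matrix $\Lambda$ of the $\nu$-fold cover lies in the vector space $\mathcal V$ of symmetric, deck-invariant matrices with zero row sums. Knowing $\Lambda$ is the same as knowing $L(\zeta)$ for all $\zeta^\nu=1$.

Put $\Phi=d(-1)J(-1)$. By \eqref{four}, it suffices to find two networks with the same $\Lambda$ and different $\Phi$. We compute $L(z)$ by \eqref{schur} and $d(z)$ as $\det\Delta(z)/\det\Delta(1)$. Then $\Lambda$ and $\Phi$ are rational functions of the conductances. They also make sense for graphs drawn with crossings and for negative conductances, provided that $\det\Delta(\zeta)\ne0$ whenever $\zeta^\nu=1$.

First take the following graph $H$, drawn with crossings. For each deck orbit of pairs of distinct nodes of the cover, $H$ has one edge whose lifts join those pairs. It also has one inner vertex, joined to node $1$ by a unit edge, which carries a loop of conductance $u$ around the annulus.

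For fixed $u$, the conductances of the edges of the first kind are affine coordinates on $\mathcal V$. Also $d(-1)=1+4u$, while $J(-1)$ is a nonzero polynomial function of $\Lambda$. So the map $(\Lambda,\Phi)$ to $\mathcal V\times\mathbb R$ has surjective differential at generic positive conductances.

Now remove the crossings. By the series law, we may subdivide so that each crossing is formed by two short edges with four distinct inner endpoints, away from the cutting arc. Let their conductances be $c$ and $c'$. Replace them by a four-armed star. Give the conductance $2\sqrt c(\sqrt c+\sqrt{c'})$ to the two arms along the first edge, and $2\sqrt{c'}(\sqrt c+\sqrt{c'})$ to the other two. Join consecutive endpoints by four edges of conductance $-\sqrt{cc'}$.

Eliminating the centre of the star restores the two crossing edges. So these steps preserve $L(z)$, and they multiply $\det\Delta(z)$ by a nonzero constant. We obtain an embedded graph $H'$ with the same $(\Lambda,\Phi)$, whose real conductances depend smoothly on those of $H$.

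By the chain rule, $(\Lambda,\Phi)$, as a rational function of all the conductances of $H'$, has surjective differential at one point. It therefore has surjective differential at a generic positive point. Its values at positive conductances then contain an open subset of $\mathcal V\times\mathbb R$, and this gives the two networks.
\end{proof}

\subsection{Computing the probabilities}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
Let $m$ be the number of crossings of $\G$ with the arcs. By Lemma~\ref{reduce}, only reduced diagrams with at most $m$ marked points occur in \eqref{W}. By \eqref{pattern}, such a diagram is specified by a bounded number of integers between $0$ and $m$, together with the labels of the nodes. So there are polynomially many, and they can be listed in polynomial time.

The coefficient of a monomial in the anticommuting variables is a Pfaffian of polynomial size in the Gaussian integral $W$. In $f_S$, which is the integral of a product of linear forms, it is a determinant of polynomial size. Each of these coefficients is a Laurent polynomial of degree $O(m)$ in the $3b$ variables $t,q$, and so can be found by interpolation in polynomial time.

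This gives the numbers $[\kappa_S]W$ and the required block of $T$. Solving the unitriangular system gives every $Z(S)$. We then keep the diagrams that are groves, read off their types, and normalize.
\end{proof}

\end{document}
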